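# Antiferromagnetic supersolid of lattice bosons with a dynamical pseudospin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-component lattice bosons with a coherent transfer term and opposite hopping amplitudes. We prove that in three or more dimensions, for every nonzero transfer strength and at low as well as high filling, weak repulsion produces a supersolid. Condensation then coexists with staggered pseudospin order in the thermodynamic limit. At large filling we determine the canting angle and show that the order survives a spin-dependent interaction. We also exclude the collinear checkerboard previously proposed for the Mott phase, in an explicit parameter range.

## I. Introduction

Coherent transfer between the internal states of lattice bosons turns these states into sites of a synthetic dimension [1,2]. Graß, Celi and Lewenstein [1] found that reversing the hopping of one component can then produce a pseudospin crystal. Their evidence was a second-order effective Hamiltonian, diagonalized on up to 16 sites. It gave a checkerboard inside the Mott lobe only for transfer strengths $I\gtrsim0.4U$, where the expansion is uncontrolled. They also suggested that the model has supersolid phases.

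Related magnetic phases have been studied numerically and in mean-field theory [3]. Similar methods have found staggered currents on flux ladders [4], stripes in Raman-coupled condensates [5], and supersolids in synthetic dimensions [6]. Rigorous results are scarcer. Reflection positivity gives condensation for half-filled hard-core bosons [7], but does not apply to the present model. Recent results on soft-core lattice bosons concern the energy [8]. Condensation in the thermodynamic limit has recently been proved for the one-component dilute hard-sphere gas [9], where no crystalline order is involved. We know of no earlier proof of either order in the model of Ref. [1].

Here we prove both orders for the full Hamiltonian, with no truncation of occupations and for every $I>0$. In Sec. II we pass to a basis without a sign problem. Section III contains the main theorem, its proof, and an extension to any even number of components. Section IV treats spin-dependent interactions.

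The proof controls the change of the wave function when one particle is added, a classical diagnostic of condensation [10]. Spreading the transport of that particle over many routes is also central to Ref. [9]. We implement it with Thomson's principle for flows [11] and an estimate on a negative power, in the spirit of Moser [12]. The new step is a closed inequality for an inverse moment of the insertion amplitude.

## II. System

Take a $d$-dimensional torus of even side $L\ge4$, with $V=L^d$ sites and coordination number $z=2d$. Put $\eta_i=\pm1$ on even and odd sites. The Hamiltonian of Ref. [1] with reversed hopping is

$$H_0=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j-b_i^\dagger b_j+{\rm H.c.})-I\sum_i\sigma_i^x+\sum_i\Big[\frac U2n_i(n_i-1)-\mu n_i\Big].\tag{1}$$

Here $J,I,U>0$, $n_i$ is the total occupation, and $\boldsymbol\sigma_i=(a_i^\dagger,b_i^\dagger)\,\boldsymbol\sigma\,(a_i,b_i)^T$. The Hamiltonian is invariant under all lattice translations. Define

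$$A_i=\frac{a_i+\eta_ib_i}{\sqrt2},\qquad B_i={\rm i}\,\frac{a_i-\eta_ib_i}{\sqrt2}.$$

Both new species hop with amplitude $J$, and

$$\sigma^x_i=\eta_i(A_i^\dagger A_i-B_i^\dagger B_i),\quad \sigma^y_i=\eta_i(A_i^\dagger B_i+B_i^\dagger A_i),\quad \sigma_i^z=-{\rm i}(A_i^\dagger B_i-B_i^\dagger A_i).\tag{2}$$

Thus $A$ and $B$ feel opposite staggered potentials, and $H_0$ conserves both $N_A$ and $N_B$.

A *mode* is a pair $\xi=(i,A)$ or $(i,B)$, with annihilator $c_\xi$ and occupation $n_\xi$. The other mode on the same site is $\bar\xi$. We write $\zeta\sim\xi$ for modes of the same species on adjacent sites. A mode has type $+$ if it is $A$ on an even site or $B$ on an odd site, and type $-$ otherwise.

We use units with $zJ=1$ and set

$$R=\sqrt{1+I^2},\qquad \tau_0=R-I=\frac1{R+I},\qquad v_\pm=\tau_0^{\pm1},\qquad \mu=-R+U\rho .$$

The parameter $\rho$ is the mean-field filling. To detect broken symmetries, we add a source $\varepsilon>0$, which is removed after the thermodynamic limit:

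$$H=\sum_{\xi,\zeta}c^\dagger_\xi h_{\xi\zeta}c_\zeta+U\sum_i\Big[\frac{n_i(n_i-1)}2-\rho n_i\Big]-\varepsilon\sum_\xi(c_\xi+c_\xi^\dagger).\tag{3}$$

The nonzero entries of $h$ are $h_{\xi\xi}=v_\xi$ and $h_{\xi\zeta}=-J$ for $\zeta\sim\xi$. This matrix is nonnegative. Its zero mode takes the values $\chi_\pm>0$, where $\chi_\pm^2=(1\pm I/R)/2$.

In the occupation basis $X=(n_\xi)$, all off-diagonal elements of $H$ are nonpositive. The ground state $\Psi$, of energy $E$, is therefore unique and strictly positive. Lattice symmetries, combined with $A\leftrightarrow B$ when they exchange the sublattices, make all modes of one type equivalent. They also make all edges $\xi\sim\zeta$ equivalent. Brackets $\langle\cdot\rangle$ denote expectations in $\Psi$. Appendix A justifies the manipulations with unbounded operators.

## III. Magnetic ordering with reversed hopping

### A. Two-component system

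#### 1. Limiting cases

For $U=0$, all distributions of the particles between the two zero modes are degenerate. By Eq. (2), staggered order of $\sigma^y$ requires coherence between the species. We must therefore show that the interaction populates both species and that both condense.

In the Mott limit, the checkerboard of Ref. [1] alternates the spinors $(a\pm b)/\sqrt2$. It lies in the sector $N_B=0$, or in its translate $N_A=0$. These sectors can be excluded without perturbation theory.

**Proposition 1.** *Consider $H_0$ with exactly $V$ particles, in any dimension. If $I\le U/2$ and $(zJ)^2<I\sqrt{I^2+(zJ)^2}$, no ground state has $N_A=0$ or $N_B=0$.*

*Proof.* Suppose a ground state has $N_B=0$. Let $-T$ be its hopping energy, and let $N_e,N_o$ be its mean sublattice populations. The Cauchy–Schwarz inequality gives $T\le2\sqrt{N_eN_o}$.

Rotate $A$ into $B$ by angles $\vartheta_e,\vartheta_o$ on the two sublattices. To second order, the energy changes by

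$$\tfrac T2(\vartheta_e-\vartheta_o)^2+2IN_e\vartheta_e^2-2IN_o\vartheta_o^2 .$$

This form must be nonnegative, so $T(N_e-N_o)\ge4IN_eN_o$. If $T>0$, it follows that $N_e-N_o\ge2I\sqrt{N_eN_o}$. Together with $N_e+N_o=V$, this gives $T\le V/R$.

At unit filling $\sum_i\eta_in_i\le\sum_i|n_i-1|\le\sum_in_i(n_i-1)$, so the potential and interaction energies have a nonnegative sum. The energy, apart from $-\mu V$, is thus at least $-V/R$. But the Fock state with $A$ on even sites and $B$ on odd sites has energy $-IV<-V/R$. ∎

The last hypothesis holds for $zJ\le1.27I$. For $d=2$ and $I=0.45U$, this covers $J\le0.14U$, which includes the whole mean-field Mott lobe of Ref. [1] at that coupling.

#### 2. Supersolid ground states

**Theorem 2.** *Let $d\ge3$, $I>0$ and $\rho_1>0$. There are $U_0,\kappa,C>0$, depending only on these numbers, such that the following holds for $0<U\le U_0$, $\rho\ge\rho_1$, $0<\varepsilon\le U^2$ and all sufficiently large $L$.*

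*(a) For all sites and all modes, at any separation,*
$$\langle n_i\rangle\le C\rho,\qquad\langle c_\xi\rangle\ge\kappa\sqrt\rho,\qquad\langle c^\dagger_\xi c_\zeta\rangle\ge\kappa\rho .$$

*(b) With $\delta=U+1/\rho$,*
$$\|(c_\xi-\sqrt\rho\,\chi_\xi)\Psi\|^2\le C\rho\,\delta^{1/4}.$$

The constants do not depend on $\varepsilon$ or $L$. As $\varepsilon\to0$ after $L\to\infty$, the condensate survives, and so does the staggered magnetization

$$\eta_i\langle\sigma_i^y\rangle\ge2\kappa\rho .$$

Gauge symmetry and translation symmetry are thus both spontaneously broken. For $\delta\to0$ the condensation becomes complete. The pseudospin is then a canted antiferromagnet,

$$\frac{\langle\boldsymbol\sigma_i\rangle}\rho\longrightarrow\frac{(I,\ \eta_i\,zJ,\ 0)}{\sqrt{I^2+(zJ)^2}} .\tag{4}$$

In the proof we assume $U\le\tau_0$. The letter $C$ denotes constants depending only on $d,I,\rho_1$.

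#### 3. Density bounds

Let $\Psi'$ be a ground state of $H-W$, with energy $E'$ and expectations $\langle\cdot\rangle'$. Since $H-W\ge E'\ge E-\langle W\rangle'$, we have the operator inequality

$$W\le\langle W\rangle'+(H-E).\tag{5}$$

We compare densities with the mean-field profile of a single species. For $\rho'\ge\rho$, let $\gamma_\pm>0$ solve

$$[v_\pm+U(\gamma_\pm^2-\rho')]\gamma_\pm=\gamma_\mp .\tag{6}$$

With $\tau=\gamma_-/\gamma_+$, these equations read $U\gamma_\pm^2=U\rho'+\tau^{\pm1}-\tau_0^{\pm1}$. The expression $\tau^2\gamma_+^2-\gamma_-^2$ changes sign between $\tau=\tau_0$ and $\tau=1$, so a solution exists with $\tau_0<\tau<1$. It obeys

$$\tau_0^2\rho'\le\gamma_-^2\le\rho'\le\gamma_+^2\le\rho'/\tau_0^2 .$$

Its modulation is

$$w=U(\gamma_+^2-\gamma_-^2)=2I-(\tau^{-1}-\tau).$$

Since $w=U\gamma_+^2(1-\tau^2)\ge U\rho\tau_0(2I-w)$, we obtain

$$I\tau_0\min(U\rho,1)\le w\le2I.\tag{7}$$

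**Lemma 3.** *With $\rho'=\rho+7$,*
$$Un_\xi\le U\gamma_\xi^2+\tfrac14(H-E),\qquad U(n_i-\rho)\le1+7U+\tfrac14(H-E).\tag{8}$$

*Proof.* Take $W=4Un_\xi$ or $W=4Un_i$, and put $\beta_\zeta=\|c_\zeta\Psi'\|$. For a mode $\zeta$ on site $j$, the variational principle gives $\langle c_\zeta^\dagger[H-W,c_\zeta]\rangle'\ge0$. Evaluating the commutator and using Cauchy–Schwarz,

$$v_\zeta\beta_\zeta^2+U\langle n_\zeta(n_j-\rho-5)\rangle'\le J\beta_\zeta\sum_{\zeta'\sim\zeta}\beta_{\zeta'}+\varepsilon\beta_\zeta .\tag{9}$$

Choose $\zeta$ to maximize $\beta_\zeta/\gamma_\zeta$, and suppose the maximum is at least one. Equation (6) then gives

$$J\sum_{\zeta'\sim\zeta}\beta_{\zeta'}\le[v_\zeta+U(\beta_\zeta^2-\rho')]\beta_\zeta .$$

Since $\langle n_\zeta n_j\rangle'\ge\beta_\zeta^4$, Eq. (9) implies $2U\beta_\zeta\le\varepsilon$. This contradicts $\beta_\zeta\ge\sqrt7\,\tau_0$. Hence $\beta_\zeta<\gamma_\zeta$ for every mode.

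Next choose $j$ to maximize $m=\langle n_j\rangle'$, and sum Eq. (9) over its two modes. This gives $Um(m-\rho-5)\le m+\varepsilon\sqrt{2m}$, so $m\le\rho+6+1/U$. Both claims now follow from Eq. (5). ∎

#### 4. Particle insertion

Define the positive function $r_\xi(X)=(c_\xi\Psi)(X)/\Psi(X)$, the vectors

$$\Phi_\xi=\Psi/r_\xi,\qquad\Theta_\xi=c_\xi^\dagger\Phi_\xi,$$

and their squared norms

$$K_\xi=\|\Phi_\xi\|^2=\langle r_\xi^{-2}\rangle,\qquad M_\xi=\|\Theta_\xi\|^2=(1+\nu_\xi)K_\xi .$$

Here $\nu_\xi$ is the mean of $n_\xi$ in the normalized state $\Phi_\xi$. Let $e_\xi\ge0$ be the mean of $H-E$ in that state. These numbers depend only on the type of $\xi$. Put $K=\max K_\pm$ and $\nu=\max\nu_\pm$. Jensen's inequality and Cauchy–Schwarz give

$$\langle c_\xi\rangle=\langle r_\xi\rangle\ge K^{-1/2},\qquad\langle c_\xi^\dagger c_\zeta\rangle=\langle r_\xi r_\zeta\rangle\ge K^{-1}.\tag{10}$$

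Our aim is therefore an upper bound on $K$. The first step shows that the weight $r_\xi^{-2}$ cannot favor configurations in which the inserted species is absent.

**Lemma 4.** *We have $K\le C\min K_\pm$. Suppose moreover that, for some $\alpha>0$ and $\rho'=\rho+\alpha$, all modes satisfy $Un_\xi\le U(\gamma_\xi^2+\alpha)+\frac14(H-E)$. Then*
$$\nu+2\alpha\ge(I\tau_0)^2/\delta.\tag{11}$$

*Proof.* Let $i$ be the site of $\xi$. The vector $u_\xi=c_\xi\Psi$ satisfies

$$(H-E)u_\xi=-[v_\xi+U(n_i-\rho)]u_\xi+J\sum_{\zeta\sim\xi}u_\zeta+\varepsilon\Psi .$$

For every number $x$, the inequality $\Phi_\xi=\Psi^2/u_\xi\ge2x\Psi-x^2u_\xi$ holds componentwise. Equality holds at $X$ when $x=1/r_\xi(X)$. The off-diagonal elements of $H$ are nonpositive, so $(H-E)\Phi_\xi\le-r_\xi^{-2}(H-E)u_\xi$ at each $X$. Hence, componentwise,

$$(H-E)\Phi_\xi\le\Big[v_\xi+U(n_i-\rho)-J\sum_{\zeta\sim\xi}\frac{r_\zeta}{r_\xi}\Big]\Phi_\xi .\tag{12}$$

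Take the scalar product with $\Phi_\xi$. Hölder's inequality gives $\langle r_\zeta r_\xi^{-3}\rangle\ge K_\xi^{3/2}K_\zeta^{-1/2}$. With $t=\sqrt{K_+/K_-}$ we find

$$e_\pm+t^{\pm1}\le v_\pm+U\langle n_i-\rho\rangle_\pm ,\tag{13}$$

where $\langle\cdot\rangle_\pm$ refers to the normalized $\Phi_\xi$ of the given type. Lemma 3 now yields $t^{\pm1}\le C$, which is the first claim.

For the second, write $n_i=n_\xi+n_{\bar\xi}$ and apply the hypothesis to $\bar\xi$, which has the opposite type. With $y=U(\nu+2\alpha)$, Eqs. (6) and (13) give

$$t\le\tau-w+y,\qquad t^{-1}\le\tau^{-1}+w+y .$$

Multiply these inequalities, using $(\tau-w)(\tau^{-1}+w)=1-2Iw$ and $\tau+\tau^{-1}\le2R$. The result is $y(2R+y)\ge2Iw$. If $y\le2I$, this gives $y\ge I\tau_0w$. If $y>2I$, the same bound follows from $w\le2I$. Equation (7) and $\min(\rho,1/U)\ge1/\delta$ complete the proof. ∎

The second step carries the inserted particle away from its site. For a probability distribution $f$ on the modes of one species, define

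$$M_f=\Big\|\sum_\xi f_\xi\Theta_\xi\Big\|^2,\qquad \mathcal G_f=\frac1V\sum_{\mathbf k\ne0}\frac{|\hat f(\mathbf k)|^2}{\sum_{l=1}^d(2-2\cos k_l)},$$

where $\hat f(0)=1$. For $d\ge3$, $\mathcal G_f$ is bounded uniformly in $L$. This is where the dimension enters.

**Lemma 5.** *We have $M_f\ge1$ and*
$$(M_f-1)^2\le C\Big(\sum_\xi f_\xi M_\xi\Big)\Big(\mathcal G_fK+\frac{\sqrt K}{\varepsilon V}\Big).\tag{14}$$

*Proof.* The commutator is

$$[H,c_\xi^\dagger]=c_\xi^\dagger[v_\xi+U(n_i-\rho)]-J\sum_{\zeta\sim\xi}c_\zeta^\dagger-\varepsilon .$$

Combine it with Eq. (12) and discard negative terms. This gives, componentwise,

$$(H-E)\Theta_\xi\le2[v_\xi+U(n_i-\rho)]\Theta_\xi .$$

By Lemma 3, $(\Theta_\xi,(H-E)\Theta_\xi)\le CM_\xi$. Write $\sum_\xi f_\xi\Theta_\xi=F\Psi$. Convexity of the nonnegative form $H-E$ then gives

$$\mathcal E:=(F\Psi,(H-E)F\Psi)\le C\sum_\xi f_\xi M_\xi .\tag{15}$$

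Let $X+\xi$ be the configuration $X$ with one more particle in mode $\xi$, and put $D_\xi(X)=F(X+\xi)-F(X)$. The definitions give

$$\Theta_\xi(X+\xi)=\frac{\Psi(X)^2}{\Psi(X+\xi)} .$$

Consequently $\langle F\rangle=1$, which implies $M_f\ge1$, and

$$M_f-1=\sum_\xi f_\xi\langle D_\xi\rangle .\tag{16}$$

The ground-state representation of $\mathcal E$ is a sum of $-H_{YY'}\Psi(Y)\Psi(Y')[F(Y)-F(Y')]^2$ over unordered pairs of configurations. For the Hamiltonian (3) it reads

$$\mathcal E=J\sum_{\{\xi\sim\zeta\}}\langle r_\xi r_\zeta(D_\xi-D_\zeta)^2\rangle+\varepsilon\sum_\xi\langle r_\xi D_\xi^2\rangle .\tag{17}$$

Let $\theta$ be the lattice gradient of a solution of $-\Delta\psi=f-1/V$. Then $\sum\theta_{\xi\zeta}^2=\mathcal G_f$. For each $X$, summation by parts within the chosen species gives

$$\sum_\xi f_\xi D_\xi=\sum_{\{\xi\sim\zeta\}}\theta_{\xi\zeta}(D_\xi-D_\zeta)+\frac1V\sum_\xi D_\xi .$$

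Average this identity and apply Cauchy–Schwarz with the weights of Eq. (17):

$$(M_f-1)^2\le\mathcal E\Big[\sum_{\{\xi\sim\zeta\}}\frac{\theta_{\xi\zeta}^2}J\Big\langle\frac1{r_\xi r_\zeta}\Big\rangle+\frac1{\varepsilon V^2}\sum_\xi\Big\langle\frac1{r_\xi}\Big\rangle\Big].$$

The two averages are at most $K$ and $\sqrt K$, respectively. Equation (15) finishes the proof. ∎

#### 5. Large filling

We first record an energy bound valid for all $\rho\ge\rho_1$. The coherent state with amplitudes $\sqrt\rho\,\chi_\xi$ shows that $E\le-U\rho^2V/2$. Hence

$$\frac{J\chi_+\chi_-}V\sum_{\{\xi\sim\zeta\}}\Big\langle\Big(\frac{r_\xi}{\chi_\xi}-\frac{r_\zeta}{\chi_\zeta}\Big)^2\Big\rangle+\frac U2\langle(n_i-\rho)^2\rangle\le\frac U2\langle n_i\rangle+2\varepsilon\sqrt{2\langle n_i\rangle}.\tag{18}$$

The first term is the mean of $c^\dagger hc$ per site. It follows that $\langle n_i\rangle\le C\rho$, and that both terms on the left are at most $CU\rho$.

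Now let $\delta$ be small and $\varepsilon V\ge\delta^{-1/2}$. Lemmas 3 and 4, with $\alpha=7$, give $\nu\ge1/(C\delta)$. For a mode with $\nu_\xi=\nu$ we therefore have $K\le CK_\xi\le C\delta M_\xi$. Lemma 5, with $f$ concentrated on this mode, becomes

$$(M_\xi-1)^2\le C\delta M_\xi^2 .$$

Since $M_\xi$ is finite, this forces $M_\xi\le2$ for small $\delta$, and so $K\le C\delta$. A second application of Lemma 5 gives

$$M_\zeta-1\le C\sqrt\delta\quad\text{for every mode }\zeta .\tag{19}$$

Put $s(X)=\Psi(X+\xi)/\Psi(X)$. Then $r_\xi^2=(n_\xi+1)s^2$, $\langle s^{-2}\rangle=M_\xi$ and $\langle s^2\rangle\le1$. Thus $\langle(s-1/s)^2\rangle\le M_\xi-1$, and

$$\langle|r_\xi^2-n_\xi-1|\rangle=\big\langle(n_\xi+1)s\,|s-1/s|\big\rangle\le\langle n_\xi^2\rangle^{1/2}(M_\xi-1)^{1/2}\le C\rho\,\delta^{1/4}.$$

Let $x_\xi=r_\xi^2/\chi_\xi^2$. By Eq. (18), $\langle|x_\xi-x_\zeta|\rangle\le C\rho\sqrt U$ on each edge, and $\langle|n_i-\rho|\rangle\le C\sqrt\rho$. Apply these estimates at a site $i$ and at one of its neighbors. For both choices of sign, we obtain

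$$\big\langle|\chi_\pm^2x_{iA}+\chi_\mp^2x_{iB}-\rho|\big\rangle\le C\rho\,\delta^{1/4}.$$

Because $I>0$, we have $\chi_+\ne\chi_-$, so this linear system can be inverted. It gives $\langle|x_\xi-\rho|\rangle\le C\rho\,\delta^{1/4}$. Part (b) follows from $(r_\xi-\sqrt\rho\,\chi_\xi)^2\le|x_\xi-\rho|$, and for small $\delta$ it implies (a).

This proves the theorem for small $U$ and all $\rho$ above some fixed $\rho_2$.

#### 6. Arbitrary filling

It remains to treat $\rho_1\le\rho\le\rho_2$. Here (b) follows from $\langle n_i\rangle\le C\rho$, and by Eq. (10) it suffices to prove $K\le C$. We spread the inserted particle over a box, using the following estimate from Appendix B.

**Lemma 6.** *Fix $\alpha>0$ and $\ell$, and put $\rho'=\rho+\alpha$. For sufficiently small $U$ and large $L$, modes $\xi,\zeta$ of the same species and type at distance at most $\ell$ satisfy*
$$(c_\xi-c_\zeta)^\dagger(c_\xi-c_\zeta)\le\alpha+\frac\alpha U(H-E),\qquad n_\xi\le\gamma_\xi^2+\alpha+\frac\alpha U(H-E).$$

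For small $\alpha$, Lemma 4 gives $\nu\ge1/C$. Inserting Lemma 6 into Eq. (13) gives $\frac12e_\pm+t^{\pm1}\le\tau_0^{\pm1}+CU$. Since $t/\tau_0+\tau_0/t\ge2$, we conclude that

$$e_\pm\le CU,\qquad\langle n_i\rangle_\pm\le C,\qquad M_\xi\le CK.\tag{20}$$

Next put $q_\xi=\chi_\xi/r_\xi$ and take the scalar product of Eq. (12) with $\chi_\xi^4\Phi_\xi$. Add the results for the two types and use the equivalence of edges. For $\xi\sim\zeta$ this gives

$$3\langle(q_\xi-q_\zeta)^2\rangle\le\Big\langle\frac{q_\xi^3}{q_\zeta}+\frac{q_\zeta^3}{q_\xi}-q_\xi^2-q_\zeta^2\Big\rangle\le CUK.\tag{21}$$

Choose a type with $\nu_\xi=\nu$. Let $Q$ consist of the $A$ modes of this type in a cube of diameter $\ell$. For $\xi,\zeta\in Q$, Eq. (21) and the triangle inequality give $\|\Phi_\xi-\Phi_\zeta\|^2\le C\ell^2UK$. The mean of $H-E$ in the unnormalized vectors $\Phi_\xi$ and $\Phi_\xi-\Phi_\zeta$ is at most $CUK$, by Eq. (20). Lemma 6 therefore yields

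$$\|(c_\zeta-c_\xi)\Phi_\xi\|^2+\|c_\xi(\Phi_\zeta-\Phi_\xi)\|^2\le C(\alpha+\ell^2U)K .$$

For $\xi\ne\zeta$, it follows that

$$(\Theta_\xi,\Theta_\zeta)=(c_\zeta\Phi_\xi,c_\xi\Phi_\zeta)\ge\nu K_\xi-C\sqrt{\alpha+\ell^2U}\,K .$$

The diagonal terms exceed $\nu K_\xi$. Fix $\alpha$ small and let $f$ be uniform on $Q$. Then $M_f\ge\kappa_1K$ for sufficiently small $U$, with $\kappa_1>0$ independent of $\ell$.

If $\kappa_1K\ge2$, Lemma 5 now gives

$$\frac{\kappa_1^2}4K^2\le C\mathcal G_fK^2+\frac{CK^{3/2}}{\varepsilon V}.$$

For $d\ge3$, dominated convergence shows that $\lim_{L\to\infty}\mathcal G_f$ tends to zero as $\ell\to\infty$. Choose $\ell$ so that $C\mathcal G_f\le\kappa_1^2/8$ for large $L$, and then choose $U_0$. For $\varepsilon V\ge1$ we obtain $K\le C$. This proves Theorem 2. ∎

#### 7. Experimental detection

The operator $\sigma_i^y$ is proportional to the current from $a$ to $b$, so the crystal is a pattern of alternating currents along the synthetic dimension. For $\delta\to0$, the $a$ atoms contribute fractions $(1+1/R)/4$ and $(1-1/R)/4$ of all particles at momenta $\mathbf 0$ and $(\pi,\dots,\pi)$. For the $b$ atoms the two weights are interchanged. A time-of-flight image with Stern–Gerlach separation would resolve these four peaks.

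### B. Systems with more components

Consider an even number $\mathcal N\ge4$ of components, with SU($\mathcal N$)-invariant interaction and hopping $J^{(\sigma)}=(-1)^\sigma J$. Let the cyclic transfer term of Ref. [1] have strength $\Omega$ and phase $\phi$. Its eigenmodes $d_k$ have energies $-I_k$, where $I_k=2\Omega\cos(\phi+2\pi k/\mathcal N)$. Each hop changes $k$ by $\mathcal N/2$.

Define species $k$ as $d_k$ on even sites and $d_{k+\mathcal N/2}$ on odd sites. It is conserved, hops with amplitude $J$, and feels the potential $-\eta_iI_k$.

Unless $\phi$ is an odd multiple of $\pi/\mathcal N$, exactly one pair of species has the largest $|I_k|$. Call this value $I$. Call the two species $A$ and $B$, including a factor ${\rm i}$ in $B$ as before, and couple the source only to them. All other species have $h\ge\Delta$ for some $\Delta>0$. For any of them, a ground state satisfies

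$$0\le\sum_i\langle c_{ik}^\dagger[H,c_{ik}]\rangle\le-(\Delta-U\rho)\langle N_k\rangle .$$

They are therefore empty when $U\rho<\Delta$, and Theorem 2 holds unchanged in that range.

## IV. SU(2) symmetry breaking in the interaction

For the Hamiltonian (1), the symmetry generated by $N_A-N_B$ rotates staggered $\sigma^y$ into uniform $\sigma^z$. The crystal is thus degenerate with a uniform ferromagnet. A smaller interspecies repulsion removes this degeneracy, as mean-field theory predicts for stripe phases [5].

Let the intraspecies and interspecies interactions of $a,b$ be $U+g$ and $U-g$. This adds the term

$$H_g=\frac g2\sum_i[(\sigma_i^z)^2-n_i]=g\sum_i\Big[n_{iA}n_{iB}-\tfrac12(A_i^{\dagger2}B_i^2+{\rm H.c.})\Big].$$

**Theorem 7.** *For $d\ge3$ and $I>0$ there are $\delta_0,\kappa_0>0$ such that the conclusions of Theorem 2 hold for $H+H_g$ whenever $\delta\le\delta_0$ and $0\le g\le\kappa_0\min(U,1/\rho)$.*

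*Proof.* Positivity and the lattice symmetries are unchanged. We go through the large-filling proof.

*Lemma 3.* The right side of Eq. (9) gains the term

$$g\langle c_\zeta^{\dagger2}c_{\bar\zeta}^2-n_\zeta n_{\bar\zeta}\rangle'\le\tfrac g2(\beta_\zeta^2+\beta_{\bar\zeta}^2),$$

where we applied Cauchy–Schwarz to $(c_\zeta^\dagger c_{\bar\zeta})^2$. At the maximum of $\beta/\gamma$ we have $\beta_{\bar\zeta}\le\beta_\zeta/\tau_0$, so this term is at most $U\beta_\zeta^2$ for small $\kappa_0$. The contradiction becomes $U\beta_\zeta\le\varepsilon$, which is still impossible. In the total density estimate the extra term is at most $Um$, giving $m\le\rho+7+1/U$. Thus Eq. (8) is unchanged.

*Lemmas 4 and 5.* Pair conversion contributes only negative terms to Eq. (12) and to $[H,c_\xi^\dagger]\Phi_\xi$. It therefore suffices to add $gn_{\bar\xi}$ to $U(n_i-\rho)$. Equation (8) gives

$$gn_{\bar\xi}\le Cg\rho+\tfrac18(H-E).$$

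The energy term can still be absorbed in both lemmas. The quantity $y$ increases by at most $C\kappa_0\min(U\rho,1)$, which is less than half of its lower bound for small $\kappa_0$. Hence $\nu\ge1/(C\delta)$ still holds. Equation (17) gains only nonnegative terms.

*Energy bound.* The coherent trial state has $\langle H_g\rangle=0$. Equation (18) gains $\frac g2\langle(\sigma_i^z)^2\rangle$ on the left and $\frac g2\langle n_i\rangle$ on the right. The rest of Sec. III A 5 is unchanged. ∎

The same energy comparison applies to every ground state at $\varepsilon=0$. It gives $V^{-1}\sum_i\langle(\sigma_i^z)^2\rangle\le CU\rho/g$. For $g=\kappa_0\min(U,1/\rho)$ this is at most $C\delta\rho^2$. For small $\delta$, the uniform partner of the state (4) is therefore excluded, while the crystal survives.

## V. Conclusion and Outlook

The model of Ref. [1] has supersolid ground states in $d\ge3$, at any nonzero transfer strength and weak enough repulsion. The crystal is a staggered pseudospin pattern, and its magnetization is canted by the transfer term. The collinear checkerboard is not a ground state in the range of Proposition 1.

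Our existence result concerns the weakly interacting regime, and its constants are not optimized. We have not proved canted order inside the Mott phase, or in two dimensions. In the Mott phase one would have to transport a spin flip instead of a particle, which requires control of fully polarized regions.

## Appendix A: Regularity

Let $N$ be the total particle number. At fixed $L$, the number-conserving part $H_c$ of each Hamiltonian used above is bounded below by $c_1N^2-c_2$, with $c_1>0$. The source is $O(\sqrt{N+1})$. Hence the resolvent is compact, and the equation $(H_c-E)\Psi=\varepsilon\sum_\xi(c_\xi+c_\xi^\dagger)\Psi$ shows inductively that all moments of $N$ are finite. The same holds for every $\Psi'$.

For $H$ and $H+H_g$, the source connects all configurations, so the Perron–Frobenius theorem applies. Retaining one off-diagonal term in the eigenvalue equations at $X$ and $X+\xi$ gives

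$$\frac\varepsilon{H_{X+\xi,X+\xi}-E}\le r_\xi(X)\le\frac{H_{XX}-E}\varepsilon .$$

Thus $r_\xi^{\pm1}$ grow at most polynomially in $N$. All sums in Sec. III converge absolutely, and $K$ and $M_\xi$ are finite. No bound uniform in $L$ is needed here.

## Appendix B: Local coherence at weak interaction

We prove Lemma 6. Let $W$ be $U$ times a Hermitian one-body operator whose absolute row sums are bounded by a fixed number. Constants may now depend on this number. The symbol $o(1)$ refers to $U\to0$, uniformly in large $L$ and in $\rho\in[\rho_1,\rho_2]$.

For a tuple $\boldsymbol\xi=(\xi_1,\dots,\xi_p)$ of modes on sites $i_1,\dots,i_p$, put

$$u_{\boldsymbol\xi}=\prod_{l=1}^p\frac{c_{\xi_l}}{\chi_{\xi_l}}\,\Psi',\qquad m_p=\max_{\boldsymbol\xi}\|u_{\boldsymbol\xi}\|,\qquad m_0=1 .$$

Commuting the annihilators through $H-W$ gives

$$[(H-W-E'+\mathcal L)u]_{\boldsymbol\xi}=-U\sum_ln_{i_l}u_{\boldsymbol\xi}+O\big(U(m_p+m_{p-1})\big).\tag{B1}$$

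Here $-\mathcal L$ acts on the indices. It generates $p$ independent random walks with jump rates $J\chi_\zeta/\chi_\xi$.

**Moments.** Take the scalar product of Eq. (B1) with $u_{\boldsymbol\xi}$ at a maximizing tuple. Both $H-W-E'$ and $\mathcal L$ contribute nonnegative real parts. Hence

$$\sum_l(u_{\boldsymbol\xi},n_{i_l}u_{\boldsymbol\xi})\le C_p(m_p^2+m_pm_{p-1}).$$

Let $P=\,:\!\prod_ln_{\xi_l}\!:$, so that $0\le P\le\prod_ln_{\xi_l}$. By the arithmetic–geometric mean inequality, the left side is at least $\prod_l\chi_{\xi_l}^{-2}$ times $\langle pP^{1+1/p}-p^2P\rangle'$. Jensen's inequality then gives

$$m_p^{2+2/p}\le C_p(m_p^2+m_pm_{p-1}).$$

By induction, $m_p\le C_p$ for every $p$.

**Gradients.** The right side of Eq. (B1) now has norm at most $C_pU$. Duhamel's formula, with the contraction $e^{-t(H-W-E')}$ and the stochastic matrix $e^{-t\mathcal L}$, gives

$$\|u_{\boldsymbol\xi}-u_{\boldsymbol\zeta}\|\le m_p\sum_{\boldsymbol\xi'}\big|e^{-t\mathcal L}(\boldsymbol\xi,\boldsymbol\xi')-e^{-t\mathcal L}(\boldsymbol\zeta,\boldsymbol\xi')\big|+C_pUt .$$

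Two walks of the same species on $\mathbb Z^d$ can be coupled to meet almost surely. Once they occupy the same sublattice, one gives them common jump times and uses the coordinate coupling of simple random walks. Projection to the torus preserves this coupling. Choosing $t=U^{-1/2}$, we obtain

$$\|u_{\boldsymbol\xi}-u_{\boldsymbol\zeta}\|=o(1)\tag{B2}$$

for tuples whose corresponding modes have equal species and lie at bounded distance.

Let $Q$ be a fixed set of modes with the same species and type as $\xi$, and put $\bar n=|Q|^{-1}\sum_{\zeta\in Q}n_\zeta$. Equation (B2) with $p=1,2$ gives

$$\langle n_\xi(n_\xi-1)\rangle'=\langle\bar n^2\rangle'-\frac{\langle\bar n\rangle'}{|Q|}+o(1)\ge\beta_\xi^4-\frac C{|Q|}-o(1).$$

Since $|Q|$ can be arbitrarily large,

$$\langle n_\xi(n_\xi-1)\rangle'\ge\beta_\xi^4-o(1).\tag{B3}$$

**Operator inequalities.** Apply Eqs. (5) and (B2) with $W=(U/\alpha)(c_\xi-c_\zeta)^\dagger(c_\xi-c_\zeta)$. This proves the first inequality of Lemma 6.

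For the second, take $W=(4U/\alpha)\bar n$ with $|Q|\ge16/\alpha^2$. The added potential on each mode is then at most $U\alpha/4$. Repeat the derivation of Eq. (9), using Eq. (B3). Wherever $\beta_\zeta\ge\gamma_\zeta$, we obtain for small $U$

$$[v_\zeta+U(\beta_\zeta^2-\rho')]\beta_\zeta+\tfrac12U\alpha\beta_\zeta\le J\sum_{\zeta'\sim\zeta}\beta_{\zeta'}+\varepsilon .$$

At a maximum of $\beta/\gamma$ that is at least one, this gives $\alpha\beta_\zeta\le2U$, which is impossible for small $U$. Thus $\beta<\gamma$ everywhere, and Eq. (5) yields

$$\bar n\le\gamma_\xi^2+\frac\alpha{4U}(H-E).$$

Finally, for $\zeta\in Q$ and any $\vartheta>0$,

$$n_\xi\le(1+\vartheta)n_\zeta+(1+\vartheta^{-1})(c_\xi-c_\zeta)^\dagger(c_\xi-c_\zeta).$$

Choose $\vartheta\le1$ with $\vartheta\gamma_\xi^2\le\alpha/2$ and average over $Q$. The first inequality of Lemma 6, with $\alpha\vartheta/4$ in place of $\alpha$, bounds the last term and gives the second inequality. ∎

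## References

[1] T. Graß, A. Celi and M. Lewenstein, arXiv:1401.7608.

[2] A. Celi et al., Phys. Rev. Lett. **112**, 043001 (2014).

[3] M. Piraud, Z. Cai, I. P. McCulloch and U. Schollwöck, arXiv:1403.3350; L. Barbiero, M. Abad and A. Recati, arXiv:1403.4185; U. Bornheimer, I. Vasić and W. Hofstetter, arXiv:1705.02833.

[4] A. Dhar et al., Phys. Rev. A **85**, 041602(R) (2012).

[5] Y. Li, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).

[6] T. Bilitewski and N. R. Cooper, arXiv:1606.09089.

[7] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[8] N. Mokrzański, M. Napiórkowski and J. Wojtkiewicz, arXiv:2602.16566; S. Farhat, D. Périce and S. Petrat, arXiv:2603.29562.

[9] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint, github.com/openai/math (2026).

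[10] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956); L. Reatto, Phys. Rev. **183**, 334 (1969).

[11] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Ch. 2.

[12] J. Moser, Commun. Pure Appl. Math. **14**, 577 (1961).
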